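# All-order electroweak logarithms in 3-jet production and a bound on their effect on $R_{32}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the electroweak corrections to three-jet production at the LHC beyond NLO. For all channels with light quarks and gluons, the leading and next-to-leading electroweak logarithms are summed in closed form. The $2\to3$ kinematics is exact and all interferences of strong and electroweak Born amplitudes are included. For a soft third jet, electroweak corrections of any order enter the three- over two-jet ratio $R_{32}$ only through the colour density matrix of the dijet process. They do not cancel in the ratio. For central jets the remainder is a covariance, which we bound for arbitrary non-negative parton densities. For narrow jets, with primary soft-gluon emission summed to all orders, $R_{32}$ shifts by at most 0.026 at $H_T^{(2)}=2$ and 4 TeV and by at most 0.033 at 8 TeV. Individual contributions to the cross section change by up to 38%.

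## 1 Introduction

Ratios of jet rates probe the strong coupling at the highest scales of the LHC. The three- over two-jet ratio $R_{32}$ has been measured far into the TeV range [1], where electroweak (EW) effects on its numerator and denominator exceed ten per cent. Its interpretation depends on how much of these effects survives in the ratio.

In QCD, three-jet production has long been known at next-to-leading order (NLO) [2], and NNLO predictions for $R_{32}$ are now available [3]. The weak and the complete NLO corrections to dijet production were obtained in [4,5]. Reyer, Schönherr and Schumann [6] computed all terms $\alpha_s^n\alpha^m$ with $n+m=3,4$ for three jets. With one set of parton densities (PDFs), they found that $R_{32}$ changes by less than 5%. They attributed this to an approximate factorisation of the corrections, and stressed that the cancellations between coupling orders in the cross sections are accidental.

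Beyond one loop, the general form of the EW Sudakov logarithms is known at next-to-leading logarithmic (NLL) accuracy [7–10]. Resummed predictions exist for dijets [11,12], and exponentiated one-loop logarithms are implemented in Sherpa [13]. The two-loop NLL terms have recently been automated and applied to vector-boson processes [14]. We know of no study of $R_{32}$ beyond NLO in the EW coupling, and of no result on its stability that is independent of the PDFs.

This paper provides both. We first solve the known NLL evolution explicitly for three-jet production. We then reduce the EW correction to $R_{32}$ to a property of the dijet process, and bound it to all orders in the EW logarithms and in primary soft-gluon emission. The last step builds on the colour dependence of jet vetoes [15,16].

Sec. 2 fixes the parameters and states the published results we use. Sec. 3 treats the three-jet cross section and then $R_{32}$. Sec. 4 summarises the findings and their limits.

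## 2 Setup

We consider external gluons and massless $u,d,s,c$ quarks, with a diagonal CKM matrix. Channels with external photons, leptons or bottom quarks are not resummed. Real emission of EW bosons is treated as a separate process.

The values of $G_\mu$, $m_W$ and $m_Z$ in [6] give, at the scale $m_W$,
$$\alpha_2=0.03393,\qquad \alpha_Y=0.009732,\qquad \alpha=0.007563 .$$
The hypercharges of $q_L,u_R,d_R$ are $Y=\frac16,\frac23,-\frac13$. For $G=2,Y$ the couplings run as
$$\frac1{\alpha_G(\mu)}=\frac1{\alpha_G(m_W)}+\frac{\beta_G}{2\pi}\ln\frac{\mu}{m_W},\qquad \beta_2=\frac{19}{6},\quad\beta_Y=-\frac{41}{6}.$$

All momenta are outgoing. For a hard scale $Q$ we set $s_{ij}=(p_i+p_j)^2$, $L=\ln(Q^2/m_W^2)$, $\ell_{ij}=\ln(-s_{ij}/Q^2-i0)$ and
$$a_G=\int_{m_W}^Q\frac{d\mu}{\mu}\frac{\alpha_G(\mu)}{\pi},\qquad
h_G=\int_{m_W}^Q\frac{d\mu}{\mu}\frac{\alpha_G(\mu)}{\pi}\Big(\ln\frac{Q^2}{\mu^2}-\frac32\Big).\tag{1}$$

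Our first input is the NLL form of an amplitude with $|s_{ij}|\gg m_W^2$ [7–12]:
$$\mathcal M=F_Z\,U\,\mathcal M_0,\qquad
U=\exp\sum_{G=2,Y}\Big[-\frac{h_G}{2}\sum_iC_i^G+a_G\sum_{i<j}t_i^G\!\cdot t_j^G\,\ell_{ij}\Big],\tag{2}$$
$$F_Z=\prod_i\exp\Big[\frac{\alpha}{4\pi}(I_i^Z)^2\,L\ln\frac{m_Z^2}{m_W^2}\Big].$$
Here $t_i^G$ and $C_i^G$ are the generators and Casimirs of leg $i$, and $I^Z=(I^3-s_w^2Q_{\rm em})/(s_wc_w)$. The tree amplitude $\mathcal M_0$ is that of the unbroken theory, with couplings at the scale $Q$. Eq. (2) contains all terms $\alpha^nL^{2n}$ and $\alpha^nL^{2n-1}$. As usual, the QED factor from scales below $m_W$ is split off, since it combines with real photon emission.

The second input is the tree amplitude for two quark lines and a positive-helicity gluon of momentum $k$ [17]. For each colour flow it is the four-quark expression
$$\frac{\langle mn\rangle^2}{\langle13\rangle\langle24\rangle}\tag{3}$$
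times a sum over colour lines $(i,j)$ of $\langle ij\rangle/(\langle ik\rangle\langle kj\rangle)$, with the gluon's colour matrix inserted on that line. The fermion lines are $(13)$ and $(24)$, and $m,n$ are the quark legs of negative helicity. The statement holds separately for the leading-colour and the $1/N_c$ part. The latter is the exchange of a colourless vector boson.

The third input is the leading-logarithmic soft-gluon evolution of [18]. For a hard colour density matrix $\rho$, the rate for $n$ soft gluons is ${\rm Tr}(\mathcal K_n\rho\,\mathcal K_n^\dagger)$. Here $\mathcal K_n$ is an ordered product of eikonal currents and virtual Sudakov operators. Summed over $n$ and integrated, these rates give ${\rm Tr}\rho$.

All numbers below are direct evaluations of closed formulae. No phase-space integration and no PDF set is involved.

## 3 Results

We begin with the fully differential three-jet cross section. Gluons carry no EW charge, so the five-gluon channel is not corrected.

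For two quarks and three gluons, charge conservation gives $t_q\cdot t_{\bar q}=-C$, and $U$ is a number. At tree level both quark chiralities contribute equally. The QCD cross section is therefore multiplied by
$$K=\frac12\sum_{\chi=L,R}|F_Z|^2\exp\Big[-2\sum_GC_\chi^G\big(h_G+a_G\,{\rm Re}\,\ell_{q\bar q}\big)\Big].\tag{4}$$
The same factor applies to two quarks and two gluons.

The four-quark channels contain the subleading Born terms. Let legs 1, 2 be incoming quarks or outgoing antiquarks, and legs 3, 4 outgoing quarks or incoming antiquarks. In every crossing the four-quark amplitude is then an operator from the pair $(12)$ to the pair $(34)$. We decompose it into projectors $\Pi$ on colour $\lambda=6,\bar3$, of dimension $d_\lambda$, and on isospin $I=1,0$.

The exchange of all gauge bosons between two lines of hypercharges $Y_A,Y_B$ is an operator $X$ with eigenvalues
$$x_{\lambda I}=\alpha_sc_\lambda+\alpha_2\,i_I+\alpha_YY_AY_B,\qquad c_6=\tfrac13,\quad c_{\bar3}=-\tfrac23,\quad i_1=\tfrac14,\quad i_0=-\tfrac34 .\tag{5}$$
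The isospin label and the $\alpha_2$ term are present only when both lines are left-handed.

By the Schouten identity, the gluon factor of a colour line is $S_i-S_j$, up to a convention-dependent sign. Here $S_i=\langle ir\rangle/(\langle ik\rangle\langle kr\rangle)$ and $r$ is arbitrary. Applying (3) to each exchanged boson gives, up to a phase and with no soft approximation,
$$\mathcal M_5^+=\sqrt2\,g_s\sum_{i=1}^4T_i^aS_i\;8\pi\langle mn\rangle^2\Big[\frac{X}{\langle13\rangle\langle24\rangle}-\xi\,\frac{PX}{\langle14\rangle\langle23\rangle}\Big].\tag{6}$$
The second term is required by Fermi statistics. We have $\xi=1$ if both lines belong to the same EW multiplet, and $\xi=0$ otherwise. The permutation $P$ has eigenvalues $\epsilon_\lambda\epsilon_I$, where $\epsilon=+1$ for $\lambda=6$, for $I=1$ and for isospin singlet legs, and $\epsilon=-1$ for $\lambda=\bar3$ and for $I=0$.

Now introduce the cross ratio
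$$z=\frac{\langle13\rangle\langle24\rangle}{\langle12\rangle\langle34\rangle},\qquad
1-z=-\frac{\langle14\rangle\langle23\rangle}{\langle12\rangle\langle34\rangle}.$$
In the orthonormal colour basis $\Pi_\lambda/\sqrt{d_\lambda}$, the bracket in (6) equals $m_{\lambda I}(z)/(\langle12\rangle\langle34\rangle)$, with
$$m_{\lambda I}(z)=\sqrt{d_\lambda}\;x_{\lambda I}\Big[\frac1z+\xi\,\frac{\epsilon_\lambda\epsilon_I}{1-z}\Big].\tag{7}$$
For dijets $z=-s_{13}/s_{12}$ is real. The three-jet amplitude is thus built from the dijet amplitude at a complex value of $z$.

Next we need the charge operators on the two-dimensional space of invariant tensors. The operator $T_1\cdot T_2=T_3\cdot T_4$ is diagonal, and colour conservation fixes $T_1\cdot(T_3+T_4)$. The difference $T_1\cdot(T_3-T_4)$ is odd under $P$ and hence off-diagonal. Its size is fixed because the identity operator is an eigenvector of $T_1\cdot T_3$ with eigenvalue $-C_F$. The same reasoning applies to SU(2). In the orthonormal bases,
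$$T_1\!\cdot T_2=\begin{pmatrix}\frac13&0\\0&-\frac23\end{pmatrix},\qquad
T_1\!\cdot T_{3,4}=-\begin{pmatrix}\frac56&\pm\frac1{\sqrt2}\\ \pm\frac1{\sqrt2}&\frac13\end{pmatrix},$$
$$t_1\!\cdot t_2=\begin{pmatrix}\frac14&0\\0&-\frac34\end{pmatrix},\qquad
t_1\!\cdot t_{3,4}=-\begin{pmatrix}\frac12&\pm\frac{\sqrt3}4\\ \pm\frac{\sqrt3}4&0\end{pmatrix}.\tag{8}$$
The operators of the complementary pairs $(34)$, $(24)$ and $(23)$ are the same.

Let $\ell_s=\ell_{12}+\ell_{34}$, $\ell_t=\ell_{13}+\ell_{24}$ and $\ell_u=\ell_{14}+\ell_{23}$. Then $U=U_YU_2$, with
$$\ln U_Y=-(Y_A^2+Y_B^2)h_Y+a_Y\big[Y_AY_B(\ell_s-\ell_u)-Y_A^2\ell_{13}-Y_B^2\ell_{24}\big].\tag{9}$$
For two right-handed lines $U_2=1$. If only the line $(13)$ is left-handed, $\ln U_2=-\frac34(h_2+a_2\ell_{13})$.

For two left-handed lines, we insert (8) in (2) and separate the trace. On the coefficients of $(\Pi_1,\Pi_0)$ the traceless part acts as
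$$N=\frac14\begin{pmatrix}2\ell_s-\ell_t-\ell_u&\ell_u-\ell_t\\3(\ell_u-\ell_t)&\ell_t+\ell_u-2\ell_s\end{pmatrix}.$$
It obeys $N^2=\Delta^2\,\mathbb 1$, with $4\Delta^2=\ell_s^2+\ell_t^2+\ell_u^2-\ell_s\ell_t-\ell_s\ell_u-\ell_t\ell_u$. Hence
$$U_2=e^{-\frac32h_2-\frac14a_2(\ell_s+\ell_t+\ell_u)}\Big[\cosh(a_2\Delta)+\frac{\sinh(a_2\Delta)}{\Delta}\,N\Big].\tag{10}$$

We define the colour vector $A_\lambda(z)=F_Z\,(Um)_\lambda$. For two left-handed lines the flavours select one combination of the isospin components:

- $(Um)_{\lambda1}$ if all four legs are of up type, or all of down type;
- $\frac12[(Um)_{\lambda1}+(Um)_{\lambda0}]$ if the lines are of different type and each preserves its type;
- $\frac12[(Um)_{\lambda1}-(Um)_{\lambda0}]$ if both lines change type.

The operator $U$ commutes with the colour current in (6). Colour conservation gives
$$\sum_{i,j}T_i\cdot T_j\,S_i^*S_j=-\sum_{i<j}T_i\cdot T_j\,w_{ij}\equiv W,\qquad
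w_{ij}=|S_i-S_j|^2=\Big|\frac{s_{ij}}{s_{ik}s_{jk}}\Big| .$$
With $w_s,w_t,w_u$ defined like $\ell_s,\ell_t,\ell_u$, Eq. (8) yields
$$W=\begin{pmatrix}\frac56(w_t+w_u)-\frac13w_s&\frac1{\sqrt2}(w_t-w_u)\\[2pt] \frac1{\sqrt2}(w_t-w_u)&\frac13(2w_s+w_t+w_u)\end{pmatrix}.\tag{11}$$
The tree amplitude for the other gluon helicity follows by exchanging angle and square brackets. For fixed quark flavours and chiralities, the sum over colours and gluon helicities is therefore
$$\boxed{\;\sum|\mathcal M_5|^2=\frac{2g_s^2(8\pi)^2}{|s_{12}s_{34}|}\Big[s_{mn}^2\,A(z)^\dagger WA(z)+s_{m'n'}^2\,A(\bar z)^\dagger WA(\bar z)\Big]\;}\tag{12}$$
where $m',n'$ are the quark legs of positive helicity. The corresponding dijet expression is
$$\sum|\mathcal M_4|^2=(8\pi)^2\,\frac{s_{mn}^2}{s_{12}^2}\,A(z)^\dagger A(z).\tag{13}$$
As a check, pure gluon exchange between distinct quarks gives $A^\dagger WA\propto2w_s-w_t+7w_u$, the known antenna pattern [19].

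Eqs. (4) and (12) give the NLL-resummed cross section $d\sigma^{\rm res}$, with every tree-level coupling order of these channels. Wherever (2) applies, it extends the calculation of [6] without double counting through
$$d\sigma^{\rm NLO+NLL}=d\sigma^{\rm NLO}+d\sigma^{\rm res}-d\sigma^{\rm res}\big|_{n+m\le4}.\tag{14}$$

We now turn to $R_{32}$, differential in the scalar sum $H_T^{(2)}$ of the two leading transverse momenta. When $H_T^{(2)}$ is in the TeV range, the third jet is typically near its threshold $p_T^{\min}$, which is 60 GeV in [6]. Its invariants then need not be large compared with $m_W^2$, so (2) cannot simply be assumed.

In this region a stronger statement holds. For a gluon at finite angle to the hard partons, with energy $k\ll Q$ and any value of $k/m_W$,
$$\mathcal M_{3j}=g_s\sum_iT_i^a\,\frac{p_i\cdot\varepsilon^*}{p_i\cdot k}\;\mathcal M_{2j}.\tag{15}$$
This holds at leading power, with $\mathcal M_{2j}$ containing EW loops to all orders. The current has QCD corrections but none of order $g_s\alpha^n$. One-loop currents in QCD$\times$QED were studied in [20]. To establish (15) with massive bosons we use the standard factorisation of fixed-angle amplitudes [12,21].

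1. The leading regions consist of a hard subdiagram, four collinear subdiagrams and a soft one. The soft subdiagram attaches to the collinear ones through gauge bosons only.
2. Consider a line of momentum $l$ collinear to the direction $n_i$. In $l\cdot k$, the term of order $Qk$ dominates the transverse term of order $m_Wk$, whatever $k/m_W$ is. Thus only $n_i\cdot k$ and $n_i\cdot\varepsilon^*$ enter the collinear subdiagram.
3. The Ward identity of the unbroken SU(3) then moves the gluon to a Wilson line with the colour charge of parton $i$. Colour and EW generators commute, so soft EW bosons attach to a separate Wilson line.
4. The two sets of Wilson lines can communicate only through closed quark loops in the soft subdiagram. A loop with a single gluon attached vanishes, since ${\rm Tr}\,T^a=0$.

The soft matrix element is therefore the tree-level gluon current times the EW soft factor of the dijet amplitude, which gives (15). Quark loops with several gluons lie beyond the leading-logarithmic soft evolution. That evolution can thus be applied directly to the EW-corrected dijet amplitude.

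Let $\rho$ be the colour density matrix of this amplitude. It is summed over helicities and final flavours, and has one block for each partonic channel, weighted by the luminosity. Let $\rho^0$ be the same matrix in pure QCD. Then
$$R_{32}=\frac{{\rm Tr}(\rho E)}{{\rm Tr}\rho},\qquad R_{32}^{\rm QCD}=\frac{{\rm Tr}(\rho^0E)}{{\rm Tr}\rho^0},\qquad E=\sum_n\int\mathcal K_n^\dagger\mathcal K_n\,u_n ,\tag{16}$$
where $u_n=1$ if the gluons form a third jet and $u_n=0$ otherwise. The operator $E$ contains no EW coupling. Each term in $E$ is positive, and the sum without $u_n$ is the identity, so $0\le E\le1$.

Suppose the spectrum of $E$ lies in $[e_-,e_+]$. The difference of the two normalised matrices is traceless, so we may subtract $\frac12(e_++e_-)$ from $E$. This gives the trace-distance inequality [22]
$$\big|R_{32}-R_{32}^{\rm QCD}\big|\le(e_+-e_-)\;\frac12\Big\|\frac{\rho}{{\rm Tr}\rho}-\frac{\rho^0}{{\rm Tr}\rho^0}\Big\|_1 .\tag{17}$$
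It holds at any scattering angle and includes non-global emissions and Coulomb exchanges. The EW correction to $R_{32}$ is thus limited by a product of two spreads. One measures how differently the colour states radiate, and the other how differently they are corrected.

To obtain numbers we take $y^*=|y_1-y_2|/2=0$. The central region is where [6] finds the largest subleading Born terms. We denote the incoming partons by $a,b$ and the outgoing ones by $c,d$. At first order $E=\tau\Lambda$, with
$$\tau=\frac2\pi\int_{p_T^{\min}}^Q\frac{dk}{k}\,\alpha_s(k),\qquad \Lambda=-\sum_{i<j}T_i\cdot T_j\,\Omega_{ij},$$
$$\Omega_{ij}=\int\frac{d\Omega_k}{4\pi}\frac{1-\cos\theta_{ij}}{(1-\cos\theta_{ik})(1-\cos\theta_{jk})} .$$
The angular integral covers the acceptance for the third jet.

At $y^*=0$ a rotation by $\pi$ about the beam exchanges the two leading jets. Hence $\Omega_{ac}=\Omega_{ad}$ and $\Omega_{bc}=\Omega_{bd}$. By colour conservation, $\Lambda$ is then a function of $T_s^2=(T_a+T_b)^2$. So is the Coulomb phase, which therefore commutes with $\Lambda$ and cancels. Summing all primary emissions, i.e. those from the four hard partons, gives at full colour
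$$E=1-e^{-\tau\Lambda}.\tag{18}$$

For narrow excluded cones of half-angles $\delta_i$, one has $\Omega_{ij}=\ln[2(1-\cos\theta_{ij})/(\delta_i\delta_j)]$, and so
$$\Lambda=\sum_iC_i\ln\frac2{\delta_i}-T_s^2\ln2 .\tag{19}$$
We use the cuts of [6], a jet radius of 0.4 and $|\eta|<2.8$. Then $\ln(2/\delta)=\ln5$ for the jets and $2.8\mp y_b$ for the beams. The rapidity $y_b$ of the dijet system affects $\Lambda$ only for $qg$ scattering, and we take $|y_b|\le0.8$.

We split the dijet cross section into components $e$. For four-quark processes, a component is an initial state together with an eigenvalue of $T_s^2$. Each process with external gluons is a single component, because its correction (4) does not depend on colour.

Let $f_e$ be the share of $e$ in the QCD cross section and $K_e$ its EW correction factor. Let $p_e=1-\langle e^{-\tau\Lambda}\rangle_e$ be its probability to radiate a third jet. Eq. (16) becomes
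$$R_{32}-R_{32}^{\rm QCD}=\frac{\sum_ef_eK_ep_e}{\sum_ef_eK_e}-\sum_ef_ep_e=\frac{{\rm Cov}_f(K,p)}{\langle K\rangle_f}.\tag{20}$$
The EW corrections thus factorise for each component, but not for their sum. The PDFs enter only through the $f_e$.

For all non-negative $f_e$ we have
$$\big|R_{32}-R_{32}^{\rm QCD}\big|\le\max_{e,e'}|p_e-p_{e'}|\;\psi(K_e/K_{e'}),\qquad
\psi(\kappa)=\frac{|\sqrt\kappa-1|}{\sqrt\kappa+1}.\tag{21}$$
To prove this, fix $\langle K\rangle_f$. Then (20) is linear on the polytope defined by $f_e\ge0$, $\sum f_e=1$ and $\sum f_eK_e=\langle K\rangle_f$. Its vertices have at most two non-zero entries. For two components with shares $f$ and $1-f$, Eq. (20) equals
$$(p-p')\,\frac{f(1-f)(K-K')}{fK+(1-f)K'} .$$
The modulus is largest at $f=\sqrt{K'}/(\sqrt K+\sqrt{K'})$, where it equals $|p-p'|\,\psi(K/K')$. This proves (21) and shows that it is sharp for unconstrained shares. The function $\psi$ is familiar from Birkhoff's contraction theorem [23].

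It remains to bound the two factors in (21). Eq. (19) gives $\Lambda=9.448,\ 10.834,\ 9.679,\ 11.758$ for four-quark processes in the $6,\bar3,8,1$ representations. For $qg\to qg$ it gives $14.0<\Lambda<19.6$, and for $q\bar q\to gg$ it gives $15.0<\Lambda<17.2$.

For incoming gluons we need the colour weights at $90^\circ$, where only colour states symmetric in the gluons contribute.

- The amplitude for $gg\to q\bar q$ is proportional to $\{T^a,T^b\}$. Its singlet and octet weights are $2:5$, so $\langle\Lambda\rangle=19.61$.
- The amplitude for $gg\to gg$ is proportional to $T_a\cdot T_b$, with eigenvalues $-3,-\frac32,1$ on the $1,8,27$. The weights are $1:2:3$, so $\langle\Lambda\rangle=22.99$.

In all channels the smallest eigenvalue is $\Lambda_{\min}=9.448$. Set $g=e^{-\tau\Lambda_{\min}}$. Jensen's inequality gives
$$g^{\langle\Lambda\rangle_e/\Lambda_{\min}}\le1-p_e\le g .$$
For a pair of components, let $\gamma$ be the larger of their two exponents. Then, for every $\tau$,
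$$|p_e-p_{e'}|\le\max_{0\le g\le1}(g-g^\gamma)=(\gamma-1)\,\gamma^{-\gamma/(\gamma-1)} .$$
If the larger number of external gluons in the pair is zero, two or four, then $\gamma\le1.245$, $2.076$ or $2.434$. Consequently,
$$|p_e-p_{e'}|\le0.081,\quad0.263,\quad0.317,\tag{22}$$
respectively.

The factors $K_e$ follow from (4) and (13). For four quarks, we project $A$ on the eigenvectors of the colour matrix in (8) that belongs to the incoming pair. We then sum the squares over chiralities and final flavours, and divide by the same sum in QCD. We choose $Q=H_T^{(2)}/\sqrt2$, so that the only non-zero $\ell_{ij}$ are $\ell_{ab}=\ell_{cd}=\ln2-i\pi$.

At $H_T^{(2)}=4$ TeV we take $\alpha_s(Q)=0.080$. Then $\alpha_2/\alpha_s=0.400$ and $\alpha_Y/\alpha_s=0.126$, and (1) gives
$$a_2=0.0373,\qquad h_2=0.0782,\qquad a_Y=0.0112,\qquad h_Y=0.0229 .$$

As an example, consider $uu\to uu$. The sextet has QCD weights $\frac{16}3,\frac{16}3,\frac43$ for LL, RR and mixed chiralities. The Born factors $(x/\alpha_sc_6)^2$ are $1.717,\ 1.366,\ 1.086$. The Sudakov factors $|F_ZU|^2$ are $0.815,\ 0.975,\ 0.876$. The weighted mean of their products is $K=1.32$. The antitriplet has weight $\frac83$ and arises only for mixed chiralities, so $K=0.958\times0.876=0.84$. Table 1 lists all four-quark components.

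| initial state | $uu$ | $ud$ | $dd$ | $uc$ | $us$ | $ds$ |
|---|---|---|---|---|---|---|
| $K_6$ | 1.32 | 1.07 | 1.20 | 1.28 | 0.79 | 1.16 |
| $K_{\bar3}$ | 0.84 | 1.21 | 0.90 | 0.73 | 1.02 | 0.80 |
| **initial state** | $u\bar u$ | $u\bar d$ | $d\bar d$ | $u\bar c$ | $u\bar s$ | $d\bar s$ |
| $K_1$ | 0.88 | 0.85 | 0.88 | 0.90 | 0.87 | 0.90 |
| $K_8$ | 0.73 | 1.02 | 0.80 | 0.75 | 1.02 | 0.98 |

*Table 1. Resummed EW factors of the four-quark components at $y^*=0$ and $H_T^{(2)}=4$ TeV. The other initial states follow by CP and by exchanging the two generations.*

For $ug$ and $dg$ scattering, (4) gives $0.936$ and $0.944$. For $u\bar u\leftrightarrow gg$ and $d\bar d\leftrightarrow gg$ it gives $0.915$ and $0.926$.

The higher-order terms matter at the per-cent level. Summed over colour, $K$ is $1.232$ for $uu$ and $1.162$ for $ud$. Linearising the Sudakov exponentials would give $1.218$ and $1.132$.

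Table 2 shows the ranges of the $K_e$ at three energies, rounded outwards. The upper end is always set by the $uu$ sextet, and the lower end by the $uc$ antitriplet or the $u\bar u$ octet. We insert these ranges and (22) in (21), with $K=1$ for $gg\to gg$. At 4 TeV the largest candidates, for pairs that include a four-quark component, are
$$0.081\,\psi\Big(\frac{1.33}{0.72}\Big)<0.013,\qquad 0.263\,\psi\Big(\frac{1.33}{0.91}\Big)<0.025,\qquad0.317\,\psi\Big(\frac1{0.72}\Big)<0.026 .$$
Pairs of gluonic components give less than $0.008$. Thus, for all non-negative PDFs and all $\tau$,
$$\boxed{\;\big|R_{32}-R_{32}^{\rm QCD}\big|<0.026\qquad(H_T^{(2)}=4\ {\rm TeV},\ y^*=0).\;}\tag{23}$$

| $H_T^{(2)}$ | $\alpha_s(Q)$ | $K$, four quarks | $K$, two gluons | bound on the shift of $R_{32}$ |
|---|---|---|---|---|
| 2 TeV | 0.085 | 0.77–1.38 | 0.94–0.97 | 0.026 |
| 4 TeV | 0.080 | 0.72–1.33 | 0.91–0.95 | 0.026 |
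| 8 TeV | 0.075 | 0.66–1.25 | 0.87–0.92 | 0.033 |

*Table 2. Ranges of the EW factors and the resulting PDF-independent bounds at $y^*=0$.*

The bound depends only mildly on the logarithmic approximation for $K_e$. Widening both ranges at 4 TeV by 0.1 on either side raises it to 0.038.

It also extends, under one condition, to non-global logarithms [24]. For narrow cones these appear as one factor $\mathcal S_i$ per cone [25], if Coulomb exchanges are disregarded. Suppose that $\mathcal S_q^{2.4}\le\mathcal S_g\le\mathcal S_q\le1$. The derivation of (22) then goes through with $g=e^{-\tau\Lambda_{\min}}\mathcal S_q^4$, and Table 2 is unchanged. The condition holds for the leading-colour relation $\mathcal S_g=\mathcal S_q^2$ and for Casimir scaling. We have not proved it at full colour.

Finally, (20) determines the mixed QCD–EW terms generated by multiple soft emission. Take equal Born shares of $uu\to uu$ and $gg\to gg$ at 4 TeV. At first order in $\tau$ the relative EW correction to $R_{32}$ is $-4.5\%$. At $\tau=0.1$ one finds $R_{32}^{\rm QCD}=0.759$, close to the NLO QCD ratio of 0.77 implied by [6] for a leading jet above 2 TeV. The EW shift is then $-0.016$, or $-2.1\%$. This example reaches more than half of the bound (23). It also shows that multiplying the all-order QCD ratio by the lowest-order EW factor can overestimate the correction by a factor of two.

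## 4 Conclusions

We have obtained the electroweak logarithms of three-jet production to all orders at NLL accuracy, for all channels with light quarks and gluons. Eqs. (4) and (12) keep the exact kinematics and the subleading Born terms, and can be added to the full NLO calculation of [6].

For a soft third jet, electroweak effects change $R_{32}$ only through the colour density matrix of the dijet process. This holds to all orders in $\alpha$ and for any ratio of the jet threshold to $m_W$. For central jets the change is the covariance (20), which explains why it is small and why it does not vanish. The stability observed numerically in [6], at NLO and for one PDF set, is thereby extended to all orders in the electroweak logarithms and in primary soft emission, and to arbitrary PDFs. The absolute shift is at most 0.026 at 2 and 4 TeV, and at most 0.033 at 8 TeV.

These results do not amount to a complete NNLO calculation, and we have not convolved them with PDFs. The numerical bounds refer to $y^*=0$, narrow cones, four flavours and primary soft emission. Beyond that we have the general inequality (17) and the conditional extension to non-global logarithms. Recoil, hard-collinear splittings and $g\to q\bar q$ splittings lie outside the soft-gluon evolution and generate further mixed terms. Jets from photons and from $W$ or $Z$ decays, which the 5% figure of [6] includes, must be added at fixed order.
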